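\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\uv}{\mathbf e}
\newcommand{\ip}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\title{Monotonicity of Many-Electron Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The electronic energy of a molecule with one electron increases when the nuclei move apart. Lieb and Simon proved this for dilations, and Lieb proved it for arbitrary expansions. We show that neither theorem extends as it stands to several electrons. The expansion theorem fails for three protons, and for positive ions with integer nuclear charges and any number $N\geq3$ of electrons. The dilation theorem fails for diatomic molecules with nuclear charges arbitrarily close to one. In the other direction, we prove the dilation theorem at all distances for diatomic molecules with two interacting electrons and large total nuclear charge.
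\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Born--Oppenheimer energy of a molecule is the sum of two competing terms. One is the repulsion between the nuclei, which is explicit. The other is the ground state energy $e(R)$ of the electrons in the field of nuclei clamped at $R=(R_1,\dots,R_k)$. In the usual picture of the chemical bond, this second term pulls the nuclei together.

For one electron, the picture became a theorem around 1980. Lieb and Simon \cite{LS78} proved that
\begin{equation}\tag{D}\label{D}
e(R)\leq e(\lambda R)\qquad\text{for all }\lambda\geq1.
\end{equation}
Hoffmann-Ostenhof \cite{HO80} treated the case of two nuclei by reflection and the maximum principle. Lieb \cite{L82} then established the stronger statement
\begin{equation}\tag{E}\label{E}
e(R)\leq e(R')\qquad\text{if }\ |R_a-R_b|\leq|R'_a-R'_b|\ \text{ for all }a,b.
\end{equation}
We call such an $R'$ an \emph{expansion} of $R$. Both results hold for arbitrary positive nuclear charges.

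\subsection{Several Electrons}
The question of extending these results to several electrons goes back to the work of Lieb and Simon. For any number of electrons, concavity shows that $e$ is smallest when all nuclei coincide; see Narnhofer and Thirring \cite{NT75}. The proofs of \eqref{D} and \eqref{E}, however, use positivity properties of the one-electron problem that survive neither the Pauli principle nor the repulsion between electrons. We find that each of these two effects can reverse the inequality.

The limits that we use are classical. Expansions of molecular energies at large separation were justified by Morgan and Simon \cite{MS80}. Di Marino, Lewin, and Nenna \cite{DLN24} used distant nuclei of fractional charge to disprove convexity of the energy in the number of electrons. The limit of large nuclear charge was analyzed for atoms by Friesecke and Goddard \cite{FG09}. Our example in that limit is a version of Walsh's rule \cite{W53} that certain triatomic molecules prefer a linear shape.

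\subsection{Overview of the Results}
In \S\ref{sec:setting} we fix notation and list the facts about atoms that we need. In \S\ref{sec:diss} we compute the energy of a nearly dissociated molecule through fourth order in the inverse distance.

We apply this formula in \S\ref{sec:appl}. Theorem~\ref{thm:protons} shows that \eqref{E} fails for three protons and six electrons. Theorem~\ref{thm:dilation} shows that \eqref{D} fails for two nuclei of charge slightly less than one. For every $N\geq2$, it also fails for a neutral molecule with $N$ electrons and fractional nuclear charges.

In \S\ref{sec:ions} we turn to positive ions. Theorem~\ref{thm:ions} gives a counterexample to \eqref{E} with integer nuclear charges for every $N\geq3$.

Our positive result is Theorem~\ref{thm:two} in \S\ref{sec:two}. For two electrons and two nuclei of large total charge, the energy is strictly increasing at every distance.

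We do not decide \eqref{D} for all integer charges. In particular, the hydrogen molecule is not covered by Theorem~\ref{thm:two}. For integer charges, we also leave \eqref{E} open for $N=2$ and for neutral molecules.

\section{Molecular Hamiltonians}\label{sec:setting}

\subsection{The Electronic Energy}
Let $Z_1,\dots,Z_k>0$ be the nuclear charges. The Hamiltonian for $N$ electrons is
\[
H=\sum_{i=1}^N\Big(-\tfrac12\Delta_i-\sum_{a=1}^k\frac{Z_a}{|x_i-R_a|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|},
\]
acting on $\bigwedge^NL^2(\R^3;\C^2)$.

\begin{definition}[\bf Electronic Energy]
The electronic energy $e(R)$ is the infimum of the spectrum of $H$.
\end{definition}

We denote the standard basis of $\R^3$ by $\uv_1,\uv_2,\uv_3$.

\subsection{Atoms}\label{sec:atoms}
Let $E(n,Z)$ be the energy of $n$ electrons in the field of one nucleus of charge $Z$. Thus $E(0,Z)=0$ and $E(1,Z)=-Z^2/2$. We call the atom \emph{bound} if $E(n,Z)<E(n-1,Z)$. We use the following known facts.

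\begin{itemize}
\item[A1.] The essential spectrum of the atom begins at $E(n-1,Z)$. The energy of a bound atom is therefore an isolated eigenvalue of finite multiplicity. This is the HVZ theorem \cite[\S XIII.5]{RS78}, which also holds for molecules.
\item[A2.] If $n\geq2Z+1$, then $E(n,Z)=E(n-1,Z)$ \cite{L84}.
\item[A3.] The ion $\mathrm H^-$ is bound, $E(2,1)<E(1,1)$ \cite{B29}. By continuity, there is a $Z_*<1$ such that two electrons are bound for $Z_*<Z\leq1$.
\item[A4.] For a bound atom with $n\in\{1,2\}$, the ground states have the form $\phi\otimes\xi$. Here $\phi$ is the unique positive, normalized ground state of the spinless Hamiltonian $H_{n,Z}$, so it is invariant under rotations and under exchange \cite[\S XIII.12]{RS78}. The spin state $\xi$ is arbitrary for $n=1$, and is the singlet for $n=2$.
\item[A5.] In the situation of A4, let $d=\uv_1\cdot\sum_ix_i$, with the nucleus at the origin. Then $d\phi\perp\phi$. Both $\phi$ and $(H_{n,Z}-E(n,Z))^{-1}d\phi$ decay exponentially in the $H^1$ sense, by the method of Combes and Thomas \cite{CT73}.
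\end{itemize}

The \emph{polarizability} of such an atom is
\[
\alpha=2\ip{d\phi,(H_{n,Z}-E(n,Z))^{-1}d\phi}>0.
\]
For a bare nucleus we put $\alpha=0$.

\section{Molecules Near Dissociation}\label{sec:diss}

Fix distinct points $R_1,\dots,R_k$, and place the nuclei at $\lambda R_a$ with $\lambda$ large. A \emph{distribution} is a list $(n_1,\dots,n_k)$ of nonnegative integers with $\sum_an_a\leq N$. Let $E_\infty$ be the minimum of $\sum_aE(n_a,Z_a)$ over all distributions.

\begin{definition}[\bf Simple Dissociation]
The molecule dissociates simply if exactly one distribution attains $E_\infty$, and if this distribution satisfies $\sum_an_a=N$ and $n_a\leq2$ for all $a$.
\end{definition}

We assume simple dissociation throughout this section. By uniqueness of the minimizer, every atom with $n_a\geq1$ is bound. Let $\alpha_a$ be its polarizability, and define
\[
w=\sum_{a<b}\frac{n_an_b-n_aZ_b-n_bZ_a}{|R_a-R_b|},\qquad
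F_a=\sum_{b\neq a}(Z_b-n_b)\frac{R_a-R_b}{|R_a-R_b|^3}.
\]

\begin{proposition}[\bf Energy Near Dissociation]\label{prop:diss}
For large $\lambda$, the molecule has a ground state, and
\begin{equation}\label{eq:diss}
e(\lambda R)=E_\infty+\frac w\lambda-\frac1{2\lambda^4}\sum_a\alpha_a|F_a|^2+O(\lambda^{-5}).
\end{equation}
\end{proposition}

This is an expansion of the type studied in \cite{MS80}. We derive the version that we need from two lemmas. Put
\[
\delta=\tfrac14\min_{a\neq b}|R_a-R_b|,\qquad D=2^{\#\{a\,:\,n_a=1\}}.
\]
By A4, the product of the atomic ground state spaces has dimension $D$.

\subsection{The Spectral Gap}

\begin{lemma}\label{lem:gap}
We have $H\geq E_\infty-O(\lambda^{-1})$. There is a $\gamma>0$, independent of $\lambda$, such that $H\geq E_\infty+\gamma-O(\lambda^{-1})$ as a form on a subspace of codimension at most $D$.
\end{lemma}

\begin{proof}
Choose a smooth partition $j_0^2+\dots+j_k^2=1$ on $\R^3$ with gradients $O(\lambda^{-1})$. For $a\geq1$, let $j_a$ equal one within distance $\delta\lambda/2$ of $\lambda R_a$, and vanish beyond distance $\delta\lambda$. For each assignment $s\colon\{1,\dots,N\}\to\{0,\dots,k\}$, set $J_s=\prod_ij_{s(i)}(x_i)$. Let $H_s$ be the sum over $a\geq1$ of the atomic Hamiltonians for nucleus $a$ and the electrons in $s^{-1}(a)$.

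On the support of $J_s$, the attractions omitted from $H_s$ are $O(\lambda^{-1})$. All other omitted terms are nonnegative. The IMS localization formula gives
\[
\ip{\psi,H\psi}\geq\sum_s\ip{J_s\psi,H_sJ_s\psi}-O(\lambda^{-1})\|\psi\|^2.
\]
The function $J_s\psi$ is antisymmetric within each atom. On such functions,
\[
H_s\geq E_\infty+\gamma(1-\Pi_s)
\]
for some $\gamma>0$. Here $\Pi_s$ projects onto the product of the atomic ground states if $s$ has the optimal occupation numbers, and $\Pi_s=0$ otherwise. This proves the first claim.

The optimal assignments differ by permutations of the electrons. By antisymmetry of $\psi$, the conditions $\Pi_sJ_s\psi=0$ for these assignments are therefore equivalent to each other. They amount to at most $D$ linear conditions, which proves the second claim.
\end{proof}

\subsection{Polarized Atoms}

\begin{lemma}\label{lem:trial}
There are an orthogonal projection $P$ of rank $D$ and a number $\mu$, equal to the right side of \eqref{eq:diss}, such that
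\[
PHP=\mu P,\qquad\|(H-\mu)P\|=O(\lambda^{-3}).
\]
\end{lemma}

\begin{proof}
Fix an optimal assignment $s$, and put $y_i=x_i-\lambda R_{s(i)}$. On spinless functions write
\[
H=H_s+w/\lambda+W.
\]
In the region where all $|y_i|\leq\delta\lambda$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
W=\lambda^{-2}W_2+O(\lambda^{-3}|y|^2),\qquad W_2=\sum_iF_{s(i)}\cdot y_i.
\end{equation}
Let $\psi_0$ be the product of the spatial atomic ground states, and put $\psi_1=-(H_s-E_\infty)^{-1}W_2\psi_0$. Contributions from different atoms are orthogonal, so rotation invariance yields
\[
p:=\ip{\psi_1,(H_s-E_\infty)\psi_1}=-\ip{\psi_1,W_2\psi_0}=\tfrac12\sum_a\alpha_a|F_a|^2.
\]

Let $\chi=\prod_i\chi_0(|y_i|/\lambda)$, where $\chi_0$ is smooth, equals one on $[0,\delta/2]$, and vanishes on $[\delta,\infty)$. Set $u=\chi(\psi_0+\lambda^{-2}\psi_1)$. By A5, all errors caused by the cutoff are exponentially small. In particular $\|u\|^2=1+O(\lambda^{-4})$. Up to such errors,
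\[
(H-E_\infty-w/\lambda)u=\chi(W-\lambda^{-2}W_2)\psi_0+\lambda^{-2}\chi W\psi_1,
\]
and this has norm $O(\lambda^{-3})$ by \eqref{eq:taylor}.

In the product state $\chi\psi_0$, the atoms have radial densities supported in disjoint balls. Newton's theorem gives $\ip{\chi\psi_0,W\chi\psi_0}=0$. Hence
\[
\ip{u,(H-E_\infty-w/\lambda)u}=\lambda^{-4}(p-2p)+O(\lambda^{-5}).
\]
Thus $\mu=\ip{u,Hu}/\|u\|^2$ has the stated expansion, and $\|(H-\mu)u\|=O(\lambda^{-3})$.

Multiply $u$ by the $D$-dimensional space of spin states allowed by A4. The resulting functions are antisymmetric within each atom. Full antisymmetrization adds copies with disjoint supports, one for each optimal assignment. Since $H$ is local and independent of spin, the projection $P$ onto the antisymmetrized functions has both properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diss}]
The variational principle gives $e(\lambda R)\leq\mu$. Let $Q$ be the spectral projection of $H$ for $(-\infty,E_\infty+\gamma/2]$. For large $\lambda$, its rank is at most $D$ by Lemma~\ref{lem:gap}, and $\|(1-Q)P\|\to0$ by Lemma~\ref{lem:trial}. Hence $Q$ has rank $D$, a ground state exists, and $\|Q-P\|\to0$.

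As $H\geq E_\infty-o(1)$ and $\mu\to E_\infty$, it follows that $H-\mu\geq\gamma/4$ as a form on $\ker P$. For $u\in\operatorname{ran}P$ and $v\in\ker P$ in the form domain, we find
\[
\ip{u+v,(H-\mu)(u+v)}\geq-C\lambda^{-3}\|u\|\|v\|+\tfrac\gamma4\|v\|^2\geq-C'\lambda^{-6}\|u\|^2.
\]
Therefore $e(\lambda R)\geq\mu-O(\lambda^{-6})$.
\end{proof}

\section{Counterexamples from Electron Repulsion}\label{sec:appl}

\subsection{Three Protons}
Consider two distant $\mathrm H^-$ ions. To leading order, the repulsion between their electrons cancels the attraction of these electrons to the opposite nuclei. The electronic energy is then governed by polarization, which is not monotone in the distances.

\begin{theorem}[\bf Failure for Protons]\label{thm:protons}
Let $N=6$ and $Z_1=Z_2=Z_3=1$, and put
\[
R=(0,\uv_1,3\uv_1),\qquad R'=(0,\uv_1,3\uv_2).
\]
Then $\lambda R'$ is an expansion of $\lambda R$, but $e(\lambda R')<e(\lambda R)$ for all sufficiently large $\lambda$.
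\end{theorem}

\begin{proof}
The three distances are $(1,3,2)$ for $R$ and $(1,3,\sqrt{10})$ for $R'$. By A2 and A3,
\[
E(0,1)>E(1,1)>E(2,1)=E(n,1)\qquad\text{for all }n\geq2.
\]
So the molecule dissociates simply, with distribution $(2,2,2)$. For both configurations $w=0$, and all three atoms have the same polarizability $\alpha>0$.

For $R$ we have
\[
\sum_a|F_a|^2=\Big(1+\frac19\Big)^2+\Big(1-\frac14\Big)^2+\Big(\frac19+\frac14\Big)^2=\frac{2498}{1296}<2.
\]
For $R'$ we have $|F_1|^2=1+\frac1{81}$ and $|F_2\cdot\uv_1|=1+10^{-3/2}$, so that $\sum_a|F_a|^2>2$. The claim follows from \eqref{eq:diss}.
\end{proof}

\subsection{Dilations}
Lowering the nuclear charge below one makes the leading term repulsive.

\begin{theorem}[\bf Failure under Dilations]\label{thm:dilation}
The inequality \eqref{D} fails for some configuration in each of the following cases.
\begin{itemize}
\item[a.] Four electrons and two nuclei of charge $Z$, with $Z_*<Z<1$.
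\item[b.] Two electrons and two nuclei of charge $Z$, with $0<Z<1/2$.
\item[c.] The neutral molecule with $N\geq2$ electrons, $N$ nuclei of charge $1/3$, and $4N$ nuclei of charge $1/6$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to show that the molecule dissociates simply with $w>0$. Then, by \eqref{eq:diss}, the function $\lambda\mapsto e(\lambda R)$ exceeds its limit for large $\lambda$, so it cannot be nondecreasing.

In case a, the unique optimal distribution is $(2,2)$ by A2 and A3, and $w=4(1-Z)/|R_1-R_2|$.

If $Z\leq1/2$, then A2 gives $E(n,Z)=-Z^2/2$ for all $n\geq1$. In case b, the unique optimal distribution is therefore $(1,1)$, and $w=(1-2Z)/|R_1-R_2|$.

In case c, the same fact shows that the unique optimal distribution puts one electron on each nucleus of charge $1/3$. A pair of occupied nuclei contributes $1/(3|R_a-R_b|)$ to $w$. An occupied and an empty nucleus contribute $-1/(6|R_a-R_b|)$, and two empty nuclei contribute nothing. Thus $w>0$ if the empty nuclei are far enough from the occupied ones.
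\end{proof}

\begin{remark}
For integer $Z$, a bound atom has $|Z-n|\leq Z$ by A2. The numerators in $w$ equal $(Z_a-n_a)(Z_b-n_b)-Z_aZ_b$, so $w\leq0$. This mechanism therefore cannot disprove \eqref{D} for integer charges.
\end{remark}

\section{Counterexamples from the Pauli Principle}\label{sec:ions}

We now turn to a regime in which the repulsion is negligible. For a one-electron operator $h$ on $L^2(\R^3)$, let $S_N(h)$ be the sum of the lowest $N$ eigenvalues of $h\otimes1$ on $L^2(\R^3;\C^2)$.

\subsection{Large Nuclear Charges}

\begin{lemma}\label{lem:large}
Let $h=-\frac12\Delta-\sum_az_a|x-R_a|^{-1}$ with $z_a>0$. Let $e_t$ be the energy of $N$ electrons with nuclei of charge $tz_a$ at $R_a/t$. Then $t^{-2}e_t\to S_N(h)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By scaling, $t^{-2}H$ is unitarily equivalent to
\[
\sum_ih_i+t^{-1}\sum_{i<j}|x_i-x_j|^{-1}.
\]
Dropping the repulsion gives the lower bound $S_N(h)$. A Slater determinant of the lowest eigenfunctions gives the upper bound $S_N(h)+O(t^{-1})$.
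\end{proof}

\subsection{A Point Charge in the Second Shell}
The eigenspace of $-\frac12\Delta-|x|^{-1}$ for the eigenvalue $-1/8$ is spanned by the $2s$ orbital and the three real $2p$ orbitals. Their normalized radial parts are
\[
u_s(\rho)=8^{-1/2}(2-\rho)e^{-\rho/2},\qquad u_p(\rho)=24^{-1/2}\rho\,e^{-\rho/2}.
\]
For a unit vector $n$ and $r>0$, let $M(rn)$ be the compression of $|x-rn|^{-1}$ to this eigenspace.

\begin{lemma}\label{lem:shell}
With respect to the splitting into $2s$ and $2p$ orbitals,
\[
M(rn)=\frac14+\frac{r^2}{120}\begin{pmatrix}-20&0\\0&3nn^T-1\end{pmatrix}+O(r^3).
\]
\end{lemma}

\begin{proof}
Write $x=\rho\omega$ with $|\omega|=1$. Let $r_<$ and $r_>$ be the smaller and the larger of $r$ and $\rho$. In the expansion
\[
|x-rn|^{-1}=\sum_{l\geq0}r_<^l\,r_>^{-l-1}P_l(\omega\cdot n),
\]
only $l=0,1,2$ contribute to $M$.

The term $l=0$ is diagonal, with entries
\[
\int_0^\infty u^2\rho\,d\rho-\int_0^ru^2\,(\rho-\rho^2/r)\,d\rho.
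\]
This equals $\frac14-\frac{r^2}{12}+O(r^3)$ for $u=u_s$, and $\frac14+O(r^4)$ for $u=u_p$.

The term $l=1$ couples $2s$ to $2p$, with radial factor
\[
r\int_0^\infty u_su_p\,d\rho+\int_0^ru_su_p\,(\rho^3/r^2-r)\,d\rho.
\]
The first integral vanishes, because $\int_0^\infty(2-\rho)\rho e^{-\rho}d\rho=0$. The second is $O(r^3)$.

The term $l=2$ acts on the $2p$ orbitals. Its radial factor is
\[
r^2\int_0^\infty u_p^2\,\rho^{-1}d\rho+O(r^4)=\frac{r^2}{24}+O(r^4),
\]
and its angular factor is
\[
\frac3{4\pi}\int\omega\omega^TP_2(\omega\cdot n)\,d\omega=\frac15(3nn^T-1).\qedhere
\]
\end{proof}

\subsection{Opening a Bond Angle}

\begin{theorem}[\bf Failure for Positive Ions]\label{thm:ions}
For every $N\geq3$, there are positive integer charges with $\sum_aZ_a>N$, a configuration $R$, and an expansion $R'$ of $R$, such that $e(R')<e(R)$. Only one internuclear distance changes. For $N=3,4,5$, three nuclei suffice.
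\end{theorem}

\begin{proof}
Consider the operators
\begin{align*}
h&=-\tfrac12\Delta-\frac1{|x|}-\frac\varepsilon{|x-r\uv_1|}-\frac\varepsilon{|x-r\uv_2|},\\
h'&=-\tfrac12\Delta-\frac1{|x|}-\frac\varepsilon{|x-r\uv_1|}-\frac\varepsilon{|x+r\uv_1|}.
\end{align*}
Passing from $h$ to $h'$ opens the bond angle from $\pi/2$ to $\pi$. One distance grows from $\sqrt2\,r$ to $2r$, and the other two stay equal to $r$.

Coulomb potentials are relatively bounded with respect to $\Delta$, so analytic perturbation theory in $\varepsilon$ applies. Since the $1s$ orbital is radial, the lowest eigenvalues of $h$ and $h'$ agree to first order. By Lemma~\ref{lem:shell}, the next four eigenvalues are
\[
-\frac18-\varepsilon\Big(\frac12+\frac{r^2}{120}\,\nu+O(r^3)\Big)+O(\varepsilon^2),
\]
where $\nu$ runs through $1,1,-2,-40$ for $h$, and through $4,-2,-2,-40$ for $h'$.

Each level holds two electrons. For $N=3,4,5$, the sum of the occupied values of $\nu$ is therefore $1,2,3$ for $h$, and $4,8,6$ for $h'$. Choosing first $r$ small, and then $\varepsilon$ small and rational, we obtain
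\begin{equation}\label{eq:free}
S_N(h')<S_N(h)\qquad\text{for }N=3,4,5.
\end{equation}

For $N\geq6$, write $N=N_0+2J$ with $N_0\in\{3,4\}$. Add $J$ nuclei of charge $3/4$ at the points $L\uv_3,2L\uv_3,\dots,JL\uv_3$. Their distances to the first three nuclei are the same in both configurations.

As $L\to\infty$, the lowest eigenvalues converge to those of the direct sum of the separated systems. Indeed, cutting off eigenfunctions gives the upper bound in the min--max principle, and the IMS formula gives the lower bound. Each added nucleus has first level $-9/32$ and second level $-9/128$. For small $\varepsilon$, the four levels above lie strictly between these two numbers. Each added nucleus thus takes exactly two electrons, and the two values of $S_N$ converge to
\[
S_{N_0}(h)-\frac{9J}{16}\qquad\text{and}\qquad S_{N_0}(h')-\frac{9J}{16}.
\]
So the strict inequality \eqref{eq:free} persists for large $L$.

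Finally, apply Lemma~\ref{lem:large} to both configurations, with $t$ a large common multiple of the denominators of the charges.
\end{proof}

\begin{remark}
The energy is continuous in the positions of the nuclei. After a slight dilation of $R'$, every internuclear distance in Theorems~\ref{thm:protons} and~\ref{thm:ions} increases strictly, while the energy still decreases.
\end{remark}

\section{Monotonicity for Two Electrons}\label{sec:two}

By Theorem~\ref{thm:dilation}b, a monotonicity theorem for two electrons needs a lower bound on the nuclear charge. We show that for two nuclei, such a bound is enough.

\begin{theorem}[\bf Two-Electron Monotonicity]\label{thm:two}
There is a constant $Z_0$ with the following property. If $N=k=2$ and $Z_1+Z_2\geq Z_0$, then the electronic energy has a strictly positive derivative with respect to $|R_1-R_2|$ at every positive distance.
\end{theorem}

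The derivative tends to zero at small distances, at large distances, and when one of the charges tends to zero. We need estimates that are uniform in all three limits.

\subsection{The Force}
Assume $Z_1\geq Z_2$, and put $z=Z_2/Z_1$, $g=1/Z_1$, and $\lambda=Z_1|R_1-R_2|$. After scaling, the energy is $Z_1^2\,\mathcal E$, where $\mathcal E$ is the bottom of the spectrum of
\[
H=h_1+h_2+\frac g{|x_1-x_2|},\qquad h=-\tfrac12\Delta-\frac1{|x|}-\frac z{|x-\lambda\uv_1|}
\]
on $L^2(\R^6)$. We allow $0\leq g\leq1/20$, $0\leq z\leq1$, and $\lambda\geq0$. Write $x^1=x\cdot\uv_1$ and $\partial=\partial/\partial x^1$.

Let $\phi$ be the normalized ground state of $h$, with energy $\mathcal E_1\leq-1/2$. The Coulomb uncertainty principle states that $\ip{\phi,|x-a|^{-1}\phi}\leq\|\nabla\phi\|$ for all $a$. As $\mathcal E_1<0$, it implies $\|\nabla\phi\|\leq4$. The trial state $\phi\otimes\phi$ then gives
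\begin{equation}\label{eq:binding}
\mathcal E\leq2\mathcal E_1+4g\leq\mathcal E_1-\tfrac3{10}.
\end{equation}
Hence $\mathcal E$ is a simple, isolated eigenvalue, with a positive, symmetric, normalized eigenfunction $\psi$. Let
\[
\varrho(x)=2\int\psi(x,y)^2\,dy,\qquad U=\varrho*|x|^{-1},\qquad f=-\partial U(\lambda\uv_1).
\]

\begin{lemma}\label{lem:force}
For $\lambda>0$, we have $d\mathcal E/d\lambda=zf$. The function $f/\lambda$ is jointly continuous in $(g,z,\lambda)$ and extends continuously to $\lambda=0$, where it is strictly positive.
\end{lemma}

\begin{proof}
The scaling $x\mapsto\lambda x$ turns $H$ into an analytic family, so $\mathcal E$ is differentiable for $\lambda>0$. Move either nucleus, and keep $\psi$ as a trial state. This gives a differentiable upper bound for $\mathcal E$ that is exact at $\lambda$, so the derivatives agree:
\[
\frac{d\mathcal E}{d\lambda}=-z\,\partial U(\lambda\uv_1)=\partial U(0).
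\]
Consequently,
\begin{equation}\label{eq:force}
\frac f\lambda=\frac{\partial U(0)-\partial U(\lambda\uv_1)}{(1+z)\lambda}=-\frac1{1+z}\int_0^1\partial^2U(s\lambda\uv_1)\,ds.
\end{equation}

The operator $H$ is norm resolvent continuous in the parameters, so $\varrho$ is continuous with values in $L^1$. Also, $\psi$ is uniformly bounded in $H^2(\R^6)$. The embedding $H^2(\R^3;L^2)\subset C^{1/2}(\R^3;L^2)$ shows that $\varrho$ is uniformly bounded in $C^{1/2}$. By interpolation, $\varrho$ is continuous with values in $L^1\cap C^{1/4}$. The Schauder estimates make $U$ continuous with values in $C^2_{\rm loc}$, and so \eqref{eq:force} is continuous.

At $\lambda=0$ the density is radial. Therefore $-\partial^2U(0)=\frac{4\pi}3\varrho(0)>0$.
\end{proof}

\subsection{Bounded Distances}

\begin{lemma}\label{lem:bounded}
For every $\Lambda>0$ there is a $g(\Lambda)>0$ such that $f>0$ whenever $g\leq g(\Lambda)$, $0\leq z\leq1$, and $0<\lambda\leq\Lambda$.
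\end{lemma}

\begin{proof}
By Lemma~\ref{lem:force} and compactness, it suffices to show that $f>0$ for $g=0$ and $\lambda>0$. We follow the reflection argument of \cite{HO80}.

Let $\vartheta$ be the reflection in the plane $x^1=\lambda$. On the half-space $x^1<\lambda$, the function $v=\phi-\phi\circ\vartheta$ has zero boundary values and satisfies
\[
(h-\mathcal E_1)v=\big(|x|^{-1}-|\vartheta x|^{-1}\big)\,\phi\circ\vartheta>0.
\]
Since $\mathcal E_1$ is simple and isolated, and $\phi>0$, the Dirichlet realization of $h$ on this half-space lies strictly above $\mathcal E_1$. Its resolvent at $\mathcal E_1$ improves positivity, so $v>0$. As $\varrho=2\phi^2$, we conclude that
\[
f=\int_{x^1<\lambda}\big(\varrho(x)-\varrho(\vartheta x)\big)\frac{\lambda-x^1}{|x-\lambda\uv_1|^3}\,dx>0.\qedhere
\]
\end{proof}

\subsection{Large Distances}

\begin{lemma}\label{lem:far}
There are $\Lambda,g_0>0$ such that $f>0$ whenever $g\leq g_0$, $0\leq z\leq1$, and $\lambda\geq\Lambda$.
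\end{lemma}

\begin{proof}
All constants below are independent of $g$, $z$, and large $\lambda$. Let $\eta=\eta(x_1)$ be a smooth cutoff supported in $|x_1|\geq\lambda/8$. If $z>1/2$, we also require its support to lie in $|x_1-\lambda\uv_1|\geq\lambda/8$.

On functions with this support, $h_1\geq-\frac18-O(\lambda^{-1})$ in both cases. Since $h_2\geq\mathcal E_1$, inequality \eqref{eq:binding} gives $H-\mathcal E\geq\frac18$ on these functions. We also have $H-\mathcal E+C\geq\frac14(1-\Delta)$. Hence
\begin{equation}\label{eq:decay}
\|\eta\psi\|_{H^1}^2\leq C\ip{\eta\psi,(H-\mathcal E)\eta\psi}=\tfrac C2\|\psi\nabla\eta\|^2.
\end{equation}

\emph{The case $z\leq1/2$.} Apply \eqref{eq:decay} to five nested cutoffs with gradients $O(\lambda^{-1})$. This gives $\int_{|x|\geq\lambda/2}\varrho=O(\lambda^{-10})$. For any $\sigma\geq0$ and $a\in\R^3$,
\[
\int\frac{\sigma(x)}{|x-a|^2}\,dx\leq C\|\sigma\|_\infty^{2/3}\|\sigma\|_1^{1/3}.
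\]
Since $\varrho$ is uniformly bounded, the region $|x|\geq\lambda/2$ contributes $O(\lambda^{-10/3})$ to
\[
f=\int\varrho(x)\frac{\lambda-x^1}{|x-\lambda\uv_1|^3}\,dx.
\]
Its complement contributes at least $c\lambda^{-2}$ with $c>0$. So $f>0$ for large $\lambda$.

\emph{The case $z>1/2$.} Let $\Omega$ be the set of points at distance at least $\lambda/4$ from both nuclei. By \eqref{eq:decay} and Hardy's inequality in $x_2$,
\begin{equation}\label{eq:outside}
\int_{x_1\in\Omega}\Big(\psi^2+|\nabla\psi|^2+\frac{\psi^2}{|x_1-x_2|}\Big)=O(\lambda^{-2}).
\end{equation}

We now move the electrons along with the nucleus, as in Hunziker's distortion method \cite{H86}. Put $\chi(x)=\chi_0(x^1/\lambda)$, where $\chi_0$ is smooth and nondecreasing, vanishes below $1/3$, and equals one above $2/3$. The slab $\Sigma=\{\lambda/3\leq x^1\leq2\lambda/3\}$ lies in $\Omega$.

For small $s$, the diffeomorphism $x\mapsto x+s\chi(x)\uv_1$ fixes the first nucleus and moves the second to $(\lambda+s)\uv_1$. Transport $\psi$ unitarily by this map in both variables, and use the result as a trial state. Differentiation at $s=0$ gives
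\begin{align*}
\frac{d\mathcal E}{d\lambda}={}&\int\varrho(x)\Big(\chi(x)\frac{x^1}{|x|^3}+z(1-\chi(x))\frac{\lambda-x^1}{|x-\lambda\uv_1|^3}\Big)dx\\
&-g\int\psi^2\,\big(\chi(x_1)-\chi(x_2)\big)\frac{x_1^1-x_2^1}{|x_1-x_2|^3}\,dx_1dx_2+K.
\end{align*}

The term $K$ comes from the kinetic energy and contains derivatives of $\chi$. By symmetry of $\psi$ and \eqref{eq:outside},
\[
|K|\leq C\lambda^{-1}\int_{x_1\in\Sigma}\big(\psi^2+|\nabla\psi|^2\big)=O(\lambda^{-3}).
\]
In the first integral, the factor multiplying $\varrho$ is nonnegative everywhere, and is at least $c\lambda^{-2}$ outside $\Omega$. In the second integral, the factor multiplying $\psi^2$ is at most $9\lambda^{-2}$ when neither electron lies in $\Sigma$. It is at most $C/(\lambda|x_1-x_2|)$ everywhere. Using \eqref{eq:outside} once more, we arrive at
\[
zf=\frac{d\mathcal E}{d\lambda}\geq\frac{c-9g}{\lambda^2}-O(\lambda^{-3}).
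\]
This is positive for small $g$ and large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $\Lambda$ and $g_0\leq1/20$ from Lemma~\ref{lem:far}, and $g(\Lambda)$ from Lemma~\ref{lem:bounded}. Put $Z_0=2/\min(g_0,g(\Lambda))$. If $Z_1+Z_2\geq Z_0$, then $g=1/Z_1\leq2/Z_0$, so $f>0$ for every $\lambda>0$. Since $z>0$, Lemma~\ref{lem:force} gives $d\mathcal E/d\lambda>0$.
\end{proof}

\end{document}
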